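\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Sk{\mathcal{S}}
\def\Wh{\mathrm{Wh}}
\def\ssl{\mathfrak{sl}}
\def\Hom{\operatorname{Hom}}
\def\Sym{\operatorname{Sym}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{The skein module of the Whitehead manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of the Kauffman bracket skein module of the
Whitehead manifold, a problem posed by Przytycki, and give a criterion
for other genus one Whitehead manifolds to have skein modules of
infinite rank. It follows that skein modules distinguish uncountably
many contractible open $3$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Main results}

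Contractible open $3$-manifolds are a natural test for quantum
invariants: there are uncountably many of them \cite{bib:McM}, and
homotopy theory cannot tell any of them from $\R^3$. In 1995, Hoste and
Przytycki \cite{bib:HP} discovered that the Kauffman bracket skein
module does distinguish $\R^3$ from Whitehead's original example
\cite{bib:Wh}. Their theorem is qualitative, and Przytycki
\cite{bib:Pr} proposed the problem of finding the exact structure of
this module.

In this paper we solve that problem. We also study all genus one
Whitehead manifolds, and find that their skein modules become finite
dimensional at roots of unity. The resulting dimensions are invariants
which separate uncountably many of these manifolds. Our main tool is
Habiro's cyclotomic basis for the skein module of the solid torus
\cite{bib:Ha}.

Let us fix the objects involved. Put $R=\Z[A^{\pm1}]$. The
\textit{skein module} $\Sk(M)$ of an oriented $3$-manifold $M$ is the
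$R$-module spanned by isotopy classes of framed links in $M$, the empty
link included, modulo the Kauffman bracket relations. For
$\zeta\in\C^*$, we write $\Sk_\zeta(M)=\Sk(M)\otimes_R\C$, where $A$
acts on $\C$ by $\zeta$. If $V$ is a solid torus with a chosen
longitude, then $\Sk(V)=R[x]$, where $x^i$ is $(-1)^i$ times the link
of $i$ parallel cores.

A \textit{genus one Whitehead manifold} is a union $W$ of solid tori
$V_0\subset V_1\subset\cdots$, each contained in the interior of the
next and null-homotopic there. Give $V_n$ the longitude that is
null-homologous in the closure of $V_{n+1}\setminus V_n$, and write
$\Sk(V_n)=R[x_n]$. Place $V_{n+1}$ in $S^3$ as a neighborhood of the
$0$-framed unknot. The core of $V_n$ and the core of the complement of
$V_{n+1}$ then form a two-component link of linking number zero, the
$n$th \textit{pattern} of $W$. The \textit{Whitehead manifold} $\Wh$ is
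obtained when every pattern is the Whitehead link. The following facts
are known:
\[
\fbox{
$\displaystyle
\begin{aligned}
&\Sk(\R^3)=R && \text{(Kauffman \cite{bib:Ka})}\\
&\Sk_{-1}(M)=\C \text{ if } \pi_1(M)=1 &&
  \text{(Przytycki--Sikora \cite{bib:PS})}\\
&\Sk(\Wh) \text{ is infinitely generated} &&
  \text{(Hoste--Przytycki \cite{bib:HP})}\\
&\Sk(\Wh) \text{ is torsion free but not free} &&
  \text{(Hoste--Przytycki \cite{bib:HP})}
\end{aligned}
$}
\]
Some comments will help to place our results.

\begin{itemize}
\item
Hoste and Przytycki proved the last two statements for a large class of
genus one Whitehead manifolds. In the same paper they conjectured that
the $x$-degree of a link in a solid torus equals its wrapping number.
This has now been disproved by Ren \cite{bib:Ren}. Our criterion makes
no reference to wrapping numbers.

\item
Funar \cite{bib:Fu} used topological quantum field theory to define
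invariants at infinity of open $3$-manifolds, and applied them to
$\Wh$. We work instead with the full skein module at a root of unity,
with no passage to a semisimple quotient.

\item
The colored Jones polynomials of the Whitehead link were computed by
Habiro \cite{bib:Ha}; see Masbaum \cite{bib:Ma} for a skein-theoretic
treatment of such formulas. Relation~\eqref{eq:rel} below is a direct
translation of Habiro's formula. Our concern is with the direct limit
that it defines.
\end{itemize}

To state the results, set $v=A^2$, $q=A^4$, $\{i\}=v^i-v^{-i}$ and
$\{i\}!=\{1\}\cdots\{i\}$. Let $\Lambda$ be the ring obtained from $R$
by inverting $\{i\}$ for all $i\geq1$, and let
\[
P_i(x)=\prod_{j=0}^{i-1}\bigl(x-v^{2j+1}-v^{-2j-1}\bigr),
\qquad
S_i(x)=\prod_{j=1}^{i}\bigl(x^2-(v^j+v^{-j})^2\bigr).
\]

\begin{theorem}
\label{thm:Wh}
The module $\Sk(\Wh)$ is the quotient of $\bigoplus_{n\geq0}R[x_n]$ by
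the relations
\begin{equation}
P_i(x_n)=(-1)^i\,v^{i(i+3)/2}\,\{i\}!\;S_i(x_{n+1}),\qquad i,n\geq0.
\label{eq:rel}
\end{equation}
It has the following structure.
\begin{enumerate}
\item \label{it:chain}
Each $R[x_n]$ embeds in $\Sk(\Wh)$. The images $M_n$ form an increasing
chain with union $\Sk(\Wh)$, and
\[
M_{n+1}/M_n\;\cong\;R^{\oplus\infty}\oplus\bigoplus_{i\geq1}R/(\{i\}!).
\]
\item \label{it:graded}
Assigning the degree $2^{-n}\deg f$ to $f(x_n)$ defines a filtration of
$\Sk(\Wh)$ by nonnegative dyadic rationals, with associated graded
module
\[
R\;\oplus\bigoplus_{d\in\Z[1/2],\ d>0}\Lambda .
\]
\item \label{it:free}
The $\Lambda$-module $\Sk(\Wh)\otimes_R\Lambda$ is free. A basis
consists of the $x_0^i$ with $i\geq0$ and the $x_n^i$ with $n\geq1$ and
$i$ odd.
\item \label{it:odd}
If $\zeta^4$ is a root of unity of odd order $\ell$, then for every $n$
the inclusion of $V_n$ induces an isomorphism
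$\C[x_n]/(P_\ell)\cong\Sk_\zeta(\Wh)$. In particular,
$\dim\Sk_\zeta(\Wh)=\ell$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:hom}
We have $\Hom_R(\Sk(\Wh),R)\cong R$ and $\Hom_R(\Lambda,\Sk(\Wh))=0$.
Thus the Kauffman bracket of a link in $\Wh$ is the same for all
orientation-preserving embeddings $\Wh\subset S^3$, and none of the
summands $\Lambda$ of the associated graded module lifts to a
submodule.
\end{corollary}

For other patterns no closed formula is available, but one classical
invariant turns out to give enough control.

\begin{theorem}
\label{thm:gen}
Let $W$ be a genus one Whitehead manifold, and let $\beta_n$ be the
Sato--Levine invariant of its $n$th pattern.
\begin{enumerate}
\item \label{it:bound}
If $\zeta^4$ has finite order $\ell$, then $\dim\Sk_\zeta(W)\leq\ell$.
For even $\ell$, we have $\dim\Sk_\zeta(W)\leq\ell/2$.
\item \label{it:sharp}
If $\ell$ is a power of an odd prime that divides only finitely many of
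the $\beta_n$, then $\dim\Sk_\zeta(W)=\ell$.
\item \label{it:rank}
If only finitely many $\beta_n$ vanish, then $\Sk(W)$ is torsion free
of infinite rank, and it is not free.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:many}
For any set $\Pi$ of odd primes, there is a genus one Whitehead
manifold $W_\Pi$ such that an odd prime $p$ lies in $\Pi$ if and only
if $\dim\Sk_{\exp(2\pi\sqrt{-1}/p)}(W_\Pi)<p$. Hence there are
uncountably many contractible open $3$-manifolds with pairwise
nonisomorphic skein modules.
\end{corollary}

Two natural questions are not answered here. We have no closed formula
for $\dim\Sk_\zeta(\Wh)$ when $\ell$ is even, although
\eqref{eq:rel} reduces it to the rank of an explicit matrix. We also do
not decide whether every genus one Whitehead manifold other than $\R^3$
has a skein module of infinite rank.

The paper is arranged as follows. Section~\ref{ssec:notation} lists our
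conventions and the results that we quote. Both theorems and both
corollaries are proved in Section~\ref{sec:proofs}. In
Section~\ref{sec:even}, we work out the first few even orders and
discuss the role of the hypothesis in Theorem~\ref{thm:gen}.

\subsection{Notation}
\label{ssec:notation}

All links in $S^3$ are $0$-framed.

\begin{itemize}
\item
A \textit{pattern} is a link $L=K\cup U$ of linking number zero in
which $U$ is an unknot. We view $K$ as a knot in the solid torus
complementary to $U$. Inclusion of a tubular neighborhood of $K$
induces an $R$-linear map $\varphi_L\colon R[x]\to R[x]$.

\item
$\beta(L)$ is the Sato--Levine invariant. Up to sign, it is Milnor's
invariant $\bar\mu(1122)$, and also the coefficient of $z^3$ in the
Conway polynomial \cite{bib:Co}. It is $\pm1$ for the Whitehead link.

\item
$J_L(f,g)$ is the Kauffman bracket of a two-component link $L$ with its
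components decorated by $f,g\in R[x]$, normalized to be $1$ on the
empty link. With our sign convention for $x$, this is the colored Jones
polynomial in the normalization of \cite{bib:Ha}, where $x$ stands for
the two-dimensional representation of $\ssl_2$; see \cite{bib:KM}. For
the Hopf link we write $\langle f,g\rangle$. Note that
$\langle\varphi_L(f),g\rangle=J_L(f,g)$ for a pattern $L$.

\item
$c_i=\{2i+1\}!/(\{i\}!\,\{1\})$.

\item
For $k\geq1$, $T_k$ is the link obtained from the Borromean rings by
$-1/k$ surgery on one component. It is a pattern, and $T_1$ is the
Whitehead link. We orient $\Wh$ so that its patterns are $T_1$; the
opposite orientation exchanges $A$ and $A^{-1}$.
\end{itemize}

We need three results of Habiro, from Sections~6, 8 and 14 of
\cite{bib:Ha} respectively.

\begin{itemize}
\item[(H1)]
$\langle P_i,S_j\rangle=\delta_{ij}\,\{i\}!\,c_i$.

\item[(H2)]
If $L$ has linking number zero, then $J_L(P_i,P_j)/(\{i\}!\,\{j\}!)$
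lies in $v^{i(i-1)/2+j(j-1)/2}\,\Z[q^{\pm1}]$ and is divisible by
$c_{\max(i,j)}$ in $\Z[v^{\pm1}]$.

\item[(H3)]
$J_{T_k}(P_i,P_j)=\delta_{ij}\,(-1)^i\,\omega_{k,i}\,(\{i\}!)^2\,c_i$
for certain $\omega_{k,i}\in\Z[v^{\pm1}]$, where
\[
\omega_{1,i}=v^{i(i+3)/2},\qquad
\omega_{k,1}=\frac{q^{2k}-1}{q-q^{-1}}.
\]
\end{itemize}

\section{Proofs}
\label{sec:proofs}

Links and isotopies are compact, so the skein module of a genus one
Whitehead manifold with patterns $L_0,L_1,\dots$ is the direct limit of
\[
R[x_0]\xrightarrow{\ \varphi_{L_0}\ }R[x_1]
\xrightarrow{\ \varphi_{L_1}\ }R[x_2]\longrightarrow\cdots .
\]
The same holds after any change of coefficients. We begin with three
lemmas about a single map $\varphi_L$. From these we deduce
Theorem~\ref{thm:gen}, then Theorem~\ref{thm:Wh}, and finally the two
corollaries.

The $P_i$ are a basis of $R[x]$, and the $S_j$ are a basis of $R[x^2]$.
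For a pattern $L$, define
\[
a_{ij}=\frac{J_L(P_i,P_j)}{\{i\}!\,\{j\}!\,c_j}.
\]

\begin{lemma}
\label{lem:matrix}
We have
\begin{equation}
\varphi_L(P_i)=\{i\}!\,\sum_{j\geq0}a_{ij}S_j .
\label{eq:matrix}
\end{equation}
There are integers $r_i$ and $s_j$ such that
$a_{ij}\in v^{r_i+s_j}\Z[q^{\pm1}]$. If $i>j$, then $a_{ij}$ vanishes
at $v=1$.
\end{lemma}

\begin{proof}
The skein relations preserve mod $2$ homology classes, and $K$ is
null-homologous in the solid torus. Hence the image of $\varphi_L$ lies
in $R[x^2]$, and $\varphi_L(P_i)$ is a finite combination of the $S_j$.
Pairing with $P_j$ and using (H1) gives \eqref{eq:matrix}.

The quotient $c_{j+1}/c_j=\{2j+3\}(v^{j+1}+v^{-j-1})$ is a Laurent
polynomial which vanishes at $v=1$. By (H2), it follows that
$a_{ij}\in\Z[v^{\pm1}]$, and that $a_{ij}$ vanishes at $v=1$ when
$i>j$. Finally, $c_j$ is a power of $v$ times an element of
$\Z[q^{\pm1}]$, so (H2) also gives the assertion about parity.
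\end{proof}

Thus the matrix $(a_{ij})$ is triangular at $v=1$. The main step is to
identify its diagonal.

\begin{lemma}
\label{lem:diag}
At $v=1$, we have $a_{ii}=\pm\beta(L)^i$.
\end{lemma}

\begin{proof}
Put $q=e^h$. We count legs in the Kontsevich integral, as is standard
for links with vanishing linking numbers; see \cite{bib:Oh} for
background.

Write $L$ as the closure of a $0$-framed string link $\sigma$. The
framed Kontsevich integral of $L$ is the closure of $Z(\sigma)\,\nu$,
where $Z(\sigma)$ and $\nu$ are group-like and $\nu$ does not depend on
$\sigma$ \cite{bib:LM,bib:HM}. Neither factor has a term of degree one,
since the linking matrix of $L$ is zero. Under the inverse of the
symmetrization map \cite{bib:BN}, the product becomes $\exp(C)$. Here
$C$ is a series of connected unitrivalent diagrams with legs labeled
$1$ or $2$, and the exponential is taken with respect to disjoint
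union.

The invariant $J_L$ is obtained from the Kontsevich integral by the
$\ssl_2$ weight system \cite{bib:LM}. Explicitly, a diagram of degree
$d$ with $r$ legs labeled $1$ and $s$ legs labeled $2$ is sent to $h^d$
times an element of $\Sym^r(\ssl_2)\otimes\Sym^s(\ssl_2)$. To compute
$J_L(f,g)$, one symmetrizes this element and takes traces in the
virtual representations $f$ and $g$.

The character of $(x-2)^i$ at $\exp X$ is $(\tr_{\C^2}\exp X-2)^i$,
which vanishes to order $2i$ at $X=0$. Hence $X^r$ has trace zero in
$(x-2)^i$ for $r<2i$. The powers $X^r$ span $\Sym^r(\ssl_2)$, and so
only diagrams with at least $2i+2j$ legs contribute to
$J_L((x-2)^i,(x-2)^j)$.

Next we bound the degree of a diagram by its number of legs. A
connected diagram with $m$ legs has degree at least $m-1$, with
equality only for trees. The trees with two legs do not occur in $C$,
because the linking matrix is zero. A tree with three legs has two legs
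with the same label, and vanishes by antisymmetry. For the same reason,
the only nonzero tree with four legs is the tree $H$ in which each of
the two trivalent vertices carries one leg of each label. It follows
that every connected diagram in $C$ with $m$ legs has degree at least
$3m/4$, with equality only for $H$.

Let $b$ be the coefficient of $H$ in $C$. We conclude that
\[
J_L\bigl((x-2)^i,(x-2)^j\bigr)=O\bigl(h^{3(i+j)/2}\bigr).
\]
When $i=j$, the only term of $\exp(C)$ that can contribute in degree
$3i$ is $b^iH^i/i!$.

Since $v^{2j+1}+v^{-2j-1}=2+O(h^2)$, we can write
\[
P_i=(x-2)^i+\sum_{r=1}^{i}O(h^{2r})\,(x-2)^{i-r}.
\]
In the resulting expansion of $J_L(P_i,P_i)$, the term indexed by
$(r,s)$ has order at least
\[
2(r+s)+\tfrac32(2i-r-s)=3i+\tfrac12(r+s).
\]
So only the term with $r=s=0$ contributes to the coefficient of
$h^{3i}$. The denominator $(\{i\}!)^2c_i$ of $a_{ii}$ has order exactly
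$3i$. Therefore
\[
a_{ii}|_{v=1}=\kappa_i\,b^i ,
\]
where $\kappa_i$ does not depend on $L$. For $L=T_1$, the left side is
$(-1)^i$ by (H3). In particular $\kappa_i\neq0$.

It remains to identify $b$. Since $Z(\sigma)$ and $\nu$ have no terms
of degree one, their coefficients of $H$ add. By Habegger and Masbaum
\cite{bib:HM}, the first nonvanishing tree terms of $Z(\sigma)$ are the
first nonvanishing Milnor invariants of $\sigma$. So the coefficient of
$H$ in $Z(\sigma)$ is a fixed multiple of $\bar\mu(1122)$, and
$b=\lambda\beta(L)+\lambda_0$ for constants $\lambda,\lambda_0$. The
unlink has $\beta=0$ and $J(P_1,P_1)=0$, which forces $\lambda_0=0$.
Thus $a_{ii}|_{v=1}=\kappa_i\lambda^i\beta(L)^i$, and taking $L=T_1$
shows that $\kappa_i\lambda^i=\pm1$.
\end{proof}

Let $D_m(L)$ be the determinant of $(a_{ij})_{0\leq i,j<m}$. By
Lemmas~\ref{lem:matrix} and~\ref{lem:diag},
\begin{equation}
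D_m(L)\in v^e\,\Z[q^{\pm1}]\ \text{ for some } e,\qquad
D_m(L)|_{v=1}=\pm\beta(L)^{m(m-1)/2}.
\label{eq:det}
\end{equation}

\begin{lemma}
\label{lem:root}
Specialize $A$ to $\zeta$, where $\zeta^4$ has finite order $\ell$, and
let $Q=\C[x]/(P_\ell)$. Then $\varphi_L$ vanishes on the ideal
$(P_\ell)$, and so induces an endomorphism $\bar\varphi_L$ of $Q$.
\begin{enumerate}
\item
If $\ell$ is even, the image of $\bar\varphi_L$ lies in the span $E$ of
$1,x^2,\dots,x^{\ell-2}$.
\item
If $\ell$ is odd, $\bar\varphi_L$ is invertible if and only if
$D_\ell(L)\neq0$ at $A=\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ideal $(P_\ell)$ is spanned by the $P_i$ with $i\geq\ell$, and
$\{i\}!=0$ exactly when $i\geq\ell$. The first assertion now follows
from \eqref{eq:matrix}.

Substitute $x=t+t^{-1}$. As $j$ runs over $\ell$ consecutive integers,
$q^j$ runs over the $\ell$th roots of unity. Since $v^\ell=\pm1$, we
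obtain
\[
P_\ell=t^\ell+t^{-\ell}-2v^\ell,\qquad
S_\ell=(t^\ell+t^{-\ell})^2-4 .
\]
In particular $P_\ell$ divides $S_j$ for all $j\geq\ell$.

If $\ell$ is even, then $P_\ell$ is an even polynomial. Every even
polynomial therefore reduces modulo $P_\ell$ to an element of $E$,
which proves the first case.

If $\ell$ is odd, then $P_\ell(x)+P_\ell(-x)=-4v^\ell$, so $P_\ell(x)$
and $P_\ell(-x)$ are coprime. An even polynomial divisible by $P_\ell$
is divisible by both, and hence is zero or has degree at least $2\ell$.
It follows that $S_0,\dots,S_{\ell-1}$ are linearly independent in $Q$,
and so form a basis. With respect to the bases $P_0,\dots,P_{\ell-1}$
and $S_0,\dots,S_{\ell-1}$, the matrix of $\bar\varphi_L$ is
$(\{i\}!\,a_{ij})_{0\leq i,j<\ell}$. Its determinant is a nonzero
multiple of $D_\ell(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $L_0,L_1,\dots$ be the patterns of $W$, and suppose that $\zeta^4$
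has order $\ell$. By Lemma~\ref{lem:root},
\begin{equation}
\Sk_\zeta(W)=\varinjlim\Bigl(Q\xrightarrow{\ \bar\varphi_{L_0}\ }Q
\xrightarrow{\ \bar\varphi_{L_1}\ }Q\longrightarrow\cdots\Bigr).
\label{eq:limit}
\end{equation}
This space is the increasing union of the images of the copies of $Q$.
Its dimension is therefore at most $\ell$, with equality if and only if
all but finitely many of the $\bar\varphi_{L_n}$ are invertible. If
$\ell$ is even, each image is also the image of a subspace of $E$, and
so has dimension at most $\ell/2$. This proves (\ref{it:bound}).

Now let $\ell>1$ be a power of an odd prime $p$. If an element of
$\Z[q^{\pm1}]$ vanishes at a primitive $\ell$th root of unity, then it
is divisible by the $\ell$th cyclotomic polynomial, and its value at
$q=1$ is divisible by $p$. So \eqref{eq:det} shows that $D_\ell(L_n)$
is nonzero at $A=\zeta$ whenever $p\nmid\beta_n$. For such $n$, the map
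$\bar\varphi_{L_n}$ is invertible by Lemma~\ref{lem:root}. For $\ell=1$
it is always invertible, as $\varphi_L(1)=1$. This proves
(\ref{it:sharp}).

For (\ref{it:rank}), we first show that $\varphi_L$ is injective over
$R$ if $\beta(L)\neq0$. Suppose that $f=\sum_{i<m}f_iP_i$ lies in its
kernel. By \eqref{eq:matrix},
\[
\sum_{i<m}f_i\,\{i\}!\,a_{ij}=0\qquad\text{for all } j<m.
\]
Since $D_m(L)\neq0$ by \eqref{eq:det}, every $f_i$ is zero. Hence
$R[x_n]$ embeds in $\Sk(W)$ for large $n$, and $\Sk(W)$ is an
increasing union of free modules of infinite rank. It is thus torsion
free of infinite rank. If it were free, $\Sk_1(W)$ would be infinite
dimensional, contrary to (\ref{it:bound}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Wh}]
Write $\varphi=\varphi_{T_1}$ and $u_i=(-1)^iv^{i(i+3)/2}$. By (H3),
the matrix $(a_{ij})$ of $T_1$ is diagonal with entries $u_i$, so that
\begin{equation}
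\varphi(P_i)=u_i\,\{i\}!\,S_i .
\label{eq:phi}
\end{equation}
The presentation \eqref{eq:rel} is then the usual presentation of a
direct limit.

The $u_i$ are units, and the $S_i$ together with the odd powers of $x$
form a basis of $R[x]$. By \eqref{eq:phi}, $\varphi$ is injective, and
its cokernel is the sum of the free module on the odd powers and the
modules $R/(\{i\}!)$. This is (\ref{it:chain}). Over $\Lambda$, the map
$\varphi$ becomes an isomorphism onto $\Lambda[x^2]$. The odd powers of
$x_{n+1}$ are then a basis for a complement to $M_n\otimes\Lambda$ in
$M_{n+1}\otimes\Lambda$, and (\ref{it:free}) follows.

Since $P_i$ and $S_i$ are monic of degrees $i$ and $2i$, we have
$\deg\varphi(f)=2\deg f$ for all nonzero $f$. The degree in
(\ref{it:graded}) is therefore well defined, and the elements of degree
zero are the nonzero multiples of the empty link. Let $d>0$ be a dyadic
rational, and take $n$ so large that $i=2^nd$ is an integer. The graded
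piece of $M_n$ in degree $d$ is free on $P_i(x_n)$. By \eqref{eq:phi},
the map to the corresponding piece of $M_{n+1}$ is multiplication by
$u_i\{i\}!$. So the graded piece of $\Sk(\Wh)$ in degree $d$ is
isomorphic to
\[
\bigcup_{r\geq0}\frac{1}{\{i\}!\,\{2i\}!\cdots\{2^ri\}!}\,R .
\]
Any finite product of elements $\{j\}$ divides one of these
denominators, and so the union is $\Lambda$.

Finally, $D_\ell(T_1)=u_0\cdots u_{\ell-1}$ is a unit. For odd $\ell$,
Lemma~\ref{lem:root} shows that every map in \eqref{eq:limit} is an
isomorphism. This gives (\ref{it:odd}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hom}]
For $i\geq1$, both $P_i$ and $S_i$ vanish at $x=v+v^{-1}$. Evaluation
at this point therefore respects \eqref{eq:rel}, and defines a map
$\epsilon\colon\Sk(\Wh)\to R$ which takes the empty link to $1$. Its
kernel $N$ is spanned by the $P_i(x_n)$ with $i\geq1$, and
\eqref{eq:rel} shows that $N=\{1\}N$. No nonzero element of $R$ is
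divisible by all powers of $\{1\}$, so every homomorphism $N\to R$ is
zero. Hence $\epsilon$ freely generates $\Hom_R(\Sk(\Wh),R)$. An
orientation-preserving embedding of $\Wh$ in $S^3$ induces a map to
$\Sk(S^3)=R$ that takes the empty link to $1$, and this map must be
$\epsilon$.

Now let $y=f(x_n)$ be a nonzero element of $\Sk(\Wh)$. Choose an odd
$\ell>\deg f$ such that the leading coefficient of $f$ does not vanish
at $\zeta=\exp(2\pi\sqrt{-1}/\ell)$. By
Theorem~\ref{thm:Wh}(\ref{it:odd}), the image of $y$ in
$\Sk_\zeta(\Wh)$ is nonzero, and so $y$ is not divisible by $\{\ell\}$.
Every element of $\Lambda$ is divisible by all the $\{\ell\}$, and we
conclude that $\Hom_R(\Lambda,\Sk(\Wh))=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
Choose a sequence $k_0,k_1,\dots$ in $\Pi\cup\{1\}$ in which every
element of $\Pi$ occurs infinitely often. Let $W_\Pi$ be the genus one
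Whitehead manifold whose $n$th pattern is $T_{k_n}$. It is
contractible, since every compact subset is null-homotopic in it.

By (H3), the pattern $T_k$ has $a_{11}=-\omega_{k,1}$, which equals
$-k$ at $v=1$. So $\beta(T_k)=\pm k$ by Lemma~\ref{lem:diag}. Let $p$
be an odd prime and $\zeta=\exp(2\pi\sqrt{-1}/p)$. If $p\notin\Pi$,
then $p$ divides none of the $k_n$, and
Theorem~\ref{thm:gen}(\ref{it:sharp}) gives $\dim\Sk_\zeta(W_\Pi)=p$.

If $p\in\Pi$, then $\omega_{p,1}=0$ at $A=\zeta$, and so
$\bar\varphi_{T_p}$ kills the nonzero element $P_1$ of $Q$. Infinitely
many maps in \eqref{eq:limit} are then singular, and
$\dim\Sk_\zeta(W_\Pi)<p$. Thus the $R$-module $\Sk(W_\Pi)$ determines
$\Pi$.
\end{proof}

\section{Even orders and other patterns}
\label{sec:even}

When $\zeta^4$ has even order $\ell$, the map $\bar\varphi$ of the
Whitehead link is never invertible, and we must follow its iterates. By
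Lemma~\ref{lem:root} and \eqref{eq:limit}, $\Sk_\zeta(\Wh)$ is the
direct limit of a single endomorphism of the $(\ell/2)$-dimensional
space $E$. Hence
\[
\dim\Sk_\zeta(\Wh)=\operatorname{rank}\,(\bar\varphi|_E)^{\ell/2},
\]
and this can be computed from \eqref{eq:phi}. One might guess that the
answer is always $\ell/2$. The third case below shows that it is not.

\begin{theorem}
If $\zeta^4$ has order $2$, $4$ or $6$, then $\Sk_\zeta(\Wh)$ has
dimension $1$, $2$ or $2$, respectively.
\end{theorem}

\begin{proof}
In each case $v$ is a primitive $2\ell$th root of unity. The rank is
unchanged by Galois conjugation, so we may take
$v=\exp(\pi\sqrt{-1}/\ell)$. We always have $\bar\varphi(1)=1$, which
settles the case $\ell=2$.

For $\ell=4$, we have $P_2=S_1=x^2-2$, $P_4=S_1^2$ and $S_2=x^2S_1$.
Thus $S_2=2S_1$ in $Q$, and $\bar\varphi(S_1)=2u_2\{2\}!\,S_1\neq0$.
Since $1$ and $S_1$ are a basis of $E$, the rank is $2$.

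For $\ell=6$, we have $S_1=x^2-3$ and $P_6=x^2S_1^2$. Put $w=x^2S_1$,
so that $1,S_1,w$ are a basis of $E$. One checks that
\[
S_1=P_2+\sqrt3\,P_1,\qquad w=P_4-\sqrt3\,P_3 ,
\]
and that $S_1+S_2=w$, $S_3=2w$ and $S_4=4w$ in $Q$. Also
\[
\{1\}!=v^3,\qquad \{2\}!=-\sqrt3,\qquad
\{3\}!=-2\sqrt3\,v^3,\qquad \{4\}!=6 .
\]
Formula \eqref{eq:phi} now gives
\[
\bar\varphi(S_1)=-\sqrt3\,v^5\,w,\qquad
\bar\varphi(w)=(24v^2-12)\,w\neq0 .
\]
Every positive power of $\bar\varphi|_E$ therefore has image spanned by
$1$ and $w$.
\end{proof}

We close with two observations on the reach of Theorem~\ref{thm:gen}.
First, its hypothesis depends on the chosen solid tori, and is not a
necessary condition. If we discard every second solid torus in $\Wh$,
the new patterns induce the map $\varphi^2$. By \eqref{eq:phi},
$\varphi^2(P_1)$ is divisible by $\{1\}^2$, and so these patterns have
$\beta=0$ by Lemma~\ref{lem:diag}. In applying the theorem, one should
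therefore use as fine an exhaustion as possible.

Second, dropping the hypothesis altogether would require input of a
different kind. A remark in \cite{bib:Ren} shows that a nontrivial knot
with the colored Jones polynomials of the unknot would give a pattern
that is not contained in a ball, but induces the same map on $R[x]$ as
a local unknot. Iterating such a pattern would produce a genus one
Whitehead manifold other than $\R^3$ with skein module $R$. A version
of Theorem~\ref{thm:gen}(\ref{it:rank}) for all genus one Whitehead
manifolds other than $\R^3$ would thus imply that the colored Jones
polynomials detect the unknot.

\begin{thebibliography}{99}

\bibitem{bib:BN}
D.\ Bar-Natan, On the Vassiliev knot invariants, \textit{Topology}
\textbf{34} (1995), 423--472.

\bibitem{bib:Co}
T.\ D.\ Cochran, Concordance invariance of coefficients of Conway's
link polynomial, \textit{Invent.\ Math.} \textbf{82} (1985), 527--541.

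\bibitem{bib:Fu}
L.\ Funar, TQFT and Whitehead's manifold, \textit{J.\ Knot Theory
Ramifications} \textbf{6} (1997), 13--30.

\bibitem{bib:HM}
N.\ Habegger and G.\ Masbaum, The Kontsevich integral and Milnor's
invariants, \textit{Topology} \textbf{39} (2000), 1253--1289.

\bibitem{bib:Ha}
K.\ Habiro, A unified Witten--Reshetikhin--Turaev invariant for
integral homology spheres, \textit{Invent.\ Math.} \textbf{171} (2008),
1--81.

\bibitem{bib:HP}
J.\ Hoste and J.\ H.\ Przytycki, The $(2,\infty)$-skein module of
Whitehead manifolds, \textit{J.\ Knot Theory Ramifications} \textbf{4}
(1995), 411--427.

\bibitem{bib:Ka}
L.\ H.\ Kauffman, State models and the Jones polynomial,
\textit{Topology} \textbf{26} (1987), 395--407.

\bibitem{bib:KM}
R.\ Kirby and P.\ Melvin, The $3$-manifold invariants of Witten and
Reshetikhin--Turaev for $\mathrm{sl}(2,\C)$, \textit{Invent.\ Math.}
\textbf{105} (1991), 473--545.

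\bibitem{bib:LM}
T.\ Q.\ T.\ Le and J.\ Murakami, The universal Vassiliev--Kontsevich
invariant for framed oriented links, \textit{Compositio Math.}
\textbf{102} (1996), 41--64.

\bibitem{bib:Ma}
G.\ Masbaum, Skein-theoretical derivation of some formulas of Habiro,
\textit{Algebr.\ Geom.\ Topol.} \textbf{3} (2003), 537--556.

\bibitem{bib:McM}
D.\ R.\ McMillan, Jr., Some contractible open $3$-manifolds,
\textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{102} (1962), 373--382.

\bibitem{bib:Oh}
T.\ Ohtsuki, \textit{Quantum Invariants}, World Scientific, River Edge,
NJ, 2002.

\bibitem{bib:Pr}
J.\ H.\ Przytycki, Fundamentals of Kauffman bracket skein modules,
\textit{Kobe J.\ Math.} \textbf{16} (1999), 45--66;
\texttt{math/9809113}.

\bibitem{bib:PS}
J.\ H.\ Przytycki and A.\ S.\ Sikora, On skein algebras and
$Sl_2(\C)$-character varieties, \textit{Topology} \textbf{39} (2000),
115--148; \texttt{q-alg/9705011}.

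\bibitem{bib:Ren}
Q.\ Ren, A counterexample to the wrapping number conjecture,
\texttt{arXiv:2609.11084}.

\bibitem{bib:Wh}
J.\ H.\ C.\ Whitehead, A certain open manifold whose group is unity,
\textit{Quart.\ J.\ Math.} \textbf{6} (1935), 268--279.

\end{thebibliography}
\end{document}
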